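\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\uap}{u_{\mathrm{ap}}}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of modified scattering for inhomogeneous NLS]{A short proof of modified scattering for inhomogeneous nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

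\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aoki, Inui, Miyazaki, Mizutani and Uriya on the final state problem for the inhomogeneous nonlinear Schr\"odinger equation of critical long-range type. The regularity of the asymptotic profile is derived from a pointwise inequality for second differences. The solution is then constructed with one weighted Lebesgue norm, which works in all three dimensions at once. The only estimates we quote are the Sobolev embeddings and the homogeneous non-endpoint Strichartz estimate. The proof also removes one hypothesis on the scattering datum, and it yields uniqueness from the decay of the $L^2$-error alone.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and problems}
This paper concerns the inhomogeneous nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{INLS}
i\partial_tu+\Delta u=N(u),\qquad N(u)=\lambda|x|^{-\beta}|u|^\alpha u,\qquad (t,x)\in\R\times\R^d,
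\end{equation}
with $\lambda\in\R$, $d\in\{1,2,3\}$ and
\begin{equation}\label{range}
0<\beta<\min\Big\{\frac d2,1\Big\},\qquad \frac{\alpha d}2+\beta=1,\qquad \frac d2+\frac\beta\alpha<\alpha+1.
\end{equation}
The equality in \eqref{range} can be written as $d/2+\beta/\alpha=1/\alpha$. It says that along a free wave the potential $|x|^{-\beta}|u|^\alpha$ has size $1/t$, which just fails to be integrable. The expected asymptotic profile therefore carries a logarithmic phase:
\begin{equation}\label{uap}
\uap(t,x)=\frac1{(2it)^{d/2}}\varphi\Big(\frac x{2t}\Big)\exp\Big(i\frac{|x|^2}{4t}-i\frac\lambda2\Big|\frac x{2t}\Big|^{-\beta}\Big|\varphi\Big(\frac x{2t}\Big)\Big|^\alpha\log t\Big).
\end{equation}
The final state problem asks for a solution that approaches $\uap$ as $t\to\infty$, where the scattering datum $\varphi$ is given.

For the standard NLS ($\beta=0$) and small data, this problem was solved by Ozawa \cite{Oz} for $d=1$ and by Ginibre--Ozawa \cite{GiOz} for $d=2,3$. The regularity required of $\varphi$ was lowered by Hayashi--Naumkin \cite{HaNa} and Hayashi--Wang--Naumkin \cite{HWN}. Recently Shen--Wu \cite{ShWu} removed the smallness condition, still for $\beta=0$, by a study of the linearized flow. They handle the profile by heat regularization and a composition estimate in $H^2$.

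The case \eqref{range} was settled by Aoki--Inui--Miyazaki--Mizutani--Uriya \cite[Theorem 1.1]{AIMMU}, and we know of no other proof. Their argument has two technical parts. The first is a Sobolev estimate for the profile \cite[Section 5]{AIMMU}, which builds on \cite{MMU}. It combines the fractional Leibniz rule, Visan's chain rule for H\"older continuous functions \cite{Vi}, the fractional Hardy inequality and the $A_2$-weighted bound for the Riesz transforms. The second is an estimate of the Duhamel term by Strichartz estimates in Lorentz spaces \cite[Section 3]{AIMMU}. It needs a separate argument in each dimension, and the double endpoint estimate for $d=3$.

Our purpose is to prove the theorem without any of these tools. We replace the first part by one application of Taylor's formula and the second by one application of H\"older's inequality.

\subsection{Notation}
\begin{itemize}
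\item $\jb{y}=(1+|y|^2)^{1/2}$, and $\F$ is the unitary Fourier transform on $L^2=L^2(\R^d)$.
\item $A\lesssim B$ means $A\le CB$. The constant never depends on $t$, $T$, $x$, $h$ or a time interval. It may depend on the parameters and, in statements involving $\varphi$, on $\varphi$.
\item A \emph{solution} of \eqref{INLS} on an interval $I$ is a function $u\in C(I;L^2)$ with $N(u)\in L^1_{\loc}(I;L^2)$ such that
\[
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-\tau)\Delta}N(u(\tau))\,d\tau,\qquad t,t_0\in I.
\]
\end{itemize}

\subsection{Main result}

\begin{theorem}\label{main}
Let $d\in\{1,2,3\}$ and $\lambda\in\R$, and assume \eqref{range}. Let
\[
\frac d2+\frac\beta\alpha<2\theta<\delta<\alpha+1,\qquad \delta\le d.
\]
There is $\ep=\ep(d,\alpha,\lambda,\theta)\in(0,1]$ with the following property. For every $\varphi\in H^\delta$ with $\norm{|x|^{-\beta/\alpha}\varphi}_{L^\infty}\le\ep$, equation \eqref{INLS} has exactly one solution $u\in C(\R;L^2)$ such that
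\begin{equation}\label{decay}
\norm{u(t)-\uap(t)}_{L^2}\lesssim t^{-\theta},\qquad t\ge1.
\end{equation}
\end{theorem}

In particular, the modified wave operator $\F^{-1}\varphi\mapsto u(0)$ is defined for all such $\varphi$.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{AIMMU}. There it is also assumed that $|x|^{-\beta/\alpha}\varphi\in\dot H^\delta$ if $\delta<1$, and that $|x|^{-1}\varphi\in H^{\delta-1}$ if $\delta\ge1$. We do not need these conditions. Moreover, the proof in \cite{AIMMU} gives uniqueness in a set where a Strichartz norm of $u-\uap$ also decays. We show that this decay follows from \eqref{decay}.
\end{remark}

\begin{remark}[The class of solutions]
The solutions of \cite[Proposition B.1]{AIMMU} belong, locally in time, to every Strichartz space. By \eqref{Holder} and \eqref{interp} below, every such function has $N(u)\in L^2_{\loc}(I;L^2)$. Conversely, Duhamel's formula puts our solutions in every Strichartz space, locally in time. The two notions of solution therefore agree.

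For $d=1,2$ some condition beyond $u\in C(I;L^2)$ is needed, since $N(g)$ need not be locally integrable for $g\in L^2$. For $d=3$ none is needed. Indeed, $N$ maps bounded sets of $L^2$ to bounded sets of the Lorentz space $L^{6/5,2}$, so \cite[Theorem 10.1]{KeTa} supplies the Strichartz norms. This last observation is not used below.
\end{remark}

\subsection{Strategy of the proof}
As in \cite{HaNa,HWN,AIMMU}, we solve an integral equation for $u-\uap$ near $t=\infty$. Its source terms are small provided that
\begin{equation}\label{w}
w(t,x)=\varphi(x)\exp\Big(-i\frac\lambda2|x|^{-\beta}|\varphi(x)|^\alpha\log t\Big)
\end{equation}
and $N(w)$ are regular enough. The simplification comes from two observations.

First, both $w$ and $N(w)$ have the form $\rho\,G(\varphi/\rho)$ with $\rho=|x|^{\beta/\alpha}$. This expression is homogeneous of degree one in the pair $(\varphi,\rho)$. Its Taylor polynomial of order one is therefore \emph{linear} in $(\varphi,\rho)$, with coefficients that depend only on the bounded ratio $\varphi/\rho$. Hence a second difference of $w$ is a combination of second differences of $\varphi$ and $\rho$, plus a remainder. For $d=2,3$ the main part of the remainder is $|x|^{-\beta}|\varphi(x+h)-\varphi(x)|^{\alpha+1}$, which is the nonlinearity itself applied to a first difference.

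Second, the quantity $\norm{|x|^{-\beta}|g|^{\alpha+1}}_{L^2}^{1/(\alpha+1)}$ is a weighted Lebesgue norm of $g$ that obeys both a Sobolev and a Strichartz inequality. The Sobolev inequality controls the remainder above. The Strichartz inequality allows us to estimate the nonlinearity in $L^1_tL^2_x$ throughout, so that no dual Strichartz norm occurs.

Both devices have precedents. Second differences are a classical way to estimate $|u|^\alpha u$ in Besov spaces; see Ginibre--Ozawa--Velo \cite{GOV}. Weighted Strichartz norms were applied to the Cauchy problem for \eqref{INLS} with $d\ge3$ by Kim--Lee--Seo \cite{KLS}. For $\beta=0$ our space-time norm reduces to the familiar $L^{2(d+2)/d}_{t,x}$ norm, which is also used in \cite{ShWu}. What we add is the joint linearization in $(\varphi,\rho)$ and the use of one norm for every step.

\subsection{Organization of the paper}
Section \ref{sec2} introduces the weighted norm and states the key estimate for $w$ (Lemma \ref{key}). Theorem \ref{main} is proved in Section \ref{sec3}, and Lemma \ref{key} in Section \ref{sec4}. Appendix \ref{app} recovers the global $L^2$ theory of the Cauchy problem from the same estimates.

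\section{Preliminary materials}\label{sec2}

We quote the following standard facts (see \cite{Ca,KeTa}).
\begin{itemize}
\item \emph{Sobolev embeddings.} $H^\sigma\subset L^{q}$ if $2\le q<\infty$ and $\sigma\ge d(1/2-1/q)$. If $0<\sigma-d/2<1$, then functions in $H^\sigma$ are uniformly H\"older continuous of order $\sigma-d/2$.
\item \emph{Strichartz estimate.} $\norm{e^{it\Delta}g}_{L^{\tilde p}(\R;L^{\tilde q})}\lesssim\norm g_{L^2}$ if $2<\tilde p,\tilde q<\infty$ and $2/\tilde p=d(1/2-1/\tilde q)$. We call such pairs admissible.
\item \emph{Factorization.} For $t>0$ we have $e^{it\Delta}=\M\D\F\M$, where $\M g=e^{i|x|^2/(4t)}g$ and $\D g=(2it)^{-d/2}g(\cdot/(2t))$ are unitary on $L^2$.
\end{itemize}

From now on we set
\[
p=2(\alpha+1),\qquad \norm g_Y=\Big(\int_{\R^d}|x|^{-2\beta}|g|^p\,dx\Big)^{1/p},\qquad
\norm z_{S(I)}=\norm z_{L^\infty(I;L^2)}+\norm z_{L^p(I;Y)}.
\]
H\"older's inequality for the measure $|x|^{-2\beta}dx$ gives
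\begin{equation}\label{Holder}
\norm{|x|^{-\beta}|g_1|^\alpha g_2}_{L^2}\le\norm{g_1}_Y^\alpha\norm{g_2}_Y.
\end{equation}

\begin{lemma}\label{linear}
For every $\sigma>2/p=1/(\alpha+1)$,
\begin{equation}\label{Sob}
\norm g_Y\lesssim\norm g_{H^\sigma}.
\end{equation}
If $I$ is an interval and either $t_0\in I$ or $t_0=\sup I=\infty$, then
\begin{equation}\label{Str}
\norm{e^{it\Delta}g}_{S(\R)}\lesssim\norm g_{L^2},\qquad
\Big\|\int_{t_0}^te^{i(t-\tau)\Delta}F(\tau)\,d\tau\Big\|_{S(I)}\lesssim\norm F_{L^1(I;L^2)}.
\end{equation}
\end{lemma}

\begin{proof}
Define $q$ by $1/q=(1-2\beta/d)/p$. By \eqref{range}, we have $2<p<q<\infty$ and $2/p=d(1/2-1/q)$. For small $\eta>0$, the relations $1/q_\pm=1/q\pm\eta/d$ and $2/p_\pm=2/p\mp\eta$ define admissible pairs with $q_\pm>p$. H\"older's inequality on $\{|x|<R\}$ and on $\{|x|>R\}$ gives $\norm g_Y\lesssim R^\eta\norm g_{L^{q_-}}+R^{-\eta}\norm g_{L^{q_+}}$ for all $R>0$. Optimizing in $R$, we get
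\begin{equation}\label{interp}
\norm g_Y\lesssim\norm g_{L^{q_-}}^{1/2}\norm g_{L^{q_+}}^{1/2}.
\end{equation}
Taking $\eta\le\sigma-2/p$, we obtain \eqref{Sob} from the Sobolev embedding. Since $1/p_-+1/p_+=2/p$, H\"older's inequality in time and the Strichartz estimate give the first bound in \eqref{Str}. The second follows from the first by Minkowski's inequality.
\end{proof}

The next lemma is the only estimate of the nonlinearity that the fixed point arguments need.

\begin{lemma}\label{nonlinear}
For a bounded interval $I$ and functions $a,z_1,z_2$ on $I\times\R^d$,
\begin{align*}
\norm{N(a+z_1)-N(a+z_2)}_{L^1(I;L^2)}
&\le C\norm{|x|^{-\beta}|a|^\alpha}_{L^1(I;L^\infty)}\norm{z_1-z_2}_{L^\infty(I;L^2)}\\
&\quad+C|I|^{1/2}\max_{j=1,2}\norm{z_j}_{L^p(I;Y)}^\alpha\,\norm{z_1-z_2}_{L^p(I;Y)},
\end{align*}
where $C$ depends only on $\alpha$ and $\lambda$.
\end{lemma}

\begin{proof}
Pointwise, the difference is at most $C|x|^{-\beta}(|a|^\alpha+|z_1|^\alpha+|z_2|^\alpha)|z_1-z_2|$. Apply \eqref{Holder} in $x$ and H\"older's inequality in $t$, noting that $(\alpha+1)/p=1/2$.
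\end{proof}

We end the section with the key estimate, whose proof is given in Section \ref{sec4}.

\begin{lemma}\label{key}
Let $\delta$ be as in Theorem \ref{main}, and let $\varphi\in H^\delta$ satisfy $\norm{|x|^{-\beta/\alpha}\varphi}_{L^\infty}\le1$. Then, for every $0<s<\delta$, the function \eqref{w} satisfies
\[
\norm{w(t)}_{H^s}+\norm{N(w(t))}_{H^s}\lesssim\jb{\log t}^2,\qquad t\ge1.
\]
\end{lemma}

The corresponding lemma in \cite{AIMMU} reaches $s=\delta$. That endpoint is not needed, because the inequality $2\theta<\delta$ is strict.

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\varphi\in H^\delta$ satisfy $\norm{|x|^{-\beta/\alpha}\varphi}_{L^\infty}\le\ep$, where $\ep\le1$ will be fixed below. Then $\uap=\M\D w$, and $w\in C^1([1,\infty);L^2)$ solves $i\partial_tw=N(w)/(2t)$. The relation $\alpha d/2+\beta=1$ gives
\begin{equation}\label{scaling}
N(\M\D g)=\frac{\M\D N(g)}{2t},\qquad
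\norm{\M\D g}_Y=\frac{\norm g_Y}{(2t)^{2/p}},\qquad
|x|^{-\beta}|\uap|^\alpha\le\frac{\ep^\alpha}{2t}.
\end{equation}
Let $\U=\F\M\F^{-1}$ be the Fourier multiplier with symbol $e^{i|\xi|^2/(4t)}$, so that $e^{it\Delta}\F^{-1}=\M\D\U$. Define
\[
r=\M\D(\U-1)w,\qquad \E=\frac1{2t}\M\D(\U-1)N(w).
\]
Then $\uap+r=e^{it\Delta}\F^{-1}w$, and therefore
\begin{equation}\label{approx}
i\partial_t\big(e^{-it\Delta}(\uap+r)\big)=\frac1{2t}\F^{-1}N(w)=e^{-it\Delta}\big(N(\uap)+\E\big).
\end{equation}

\begin{proposition}\label{errors}
For $\theta<\kappa<\delta/2$ and $t\ge1$,
\[
\norm r_{S([t,\infty))}+\norm\E_{L^1([t,\infty);L^2)}\lesssim t^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Choose $s<\delta$ and $\sigma>2/p$ with $s-\sigma>2\kappa-2/p$. Since $2\kappa>1/\alpha>2/p$ and $\delta<2$, we have $\sigma<s$ and $2\kappa<s<2$. We use the bound $|e^{i|\xi|^2/(4t)}-1|\lesssim(|\xi|^2/t)^\nu$, valid for $0\le\nu\le1$. Together with Lemma \ref{key}, \eqref{scaling} and \eqref{Sob}, it gives
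\begin{gather*}
\norm{r(t)}_{L^2}+t\norm{\E(t)}_{L^2}\lesssim t^{-s/2}\jb{\log t}^2\lesssim t^{-\kappa},\\
\norm{r(t)}_Y\lesssim t^{-2/p}\norm{(\U-1)w(t)}_{H^\sigma}\lesssim t^{-2/p-(s-\sigma)/2}\jb{\log t}^2\lesssim t^{-1/p-\kappa}.
\end{gather*}
Integration in time proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} For $T\ge1$, let $X_T$ be the Banach space of all $z\in C([T,\infty);L^2)$ with
\[
\norm z_{X_T}=\sup_{t\ge T}t^\theta\norm z_{S([t,\infty))}<\infty.
\]
Set
\[
F[z]=N(\uap+z)-N(\uap)-\E,\qquad
\Psi[z](t)=r(t)+i\int_t^\infty e^{i(t-\tau)\Delta}F[z](\tau)\,d\tau.
\]
Suppose that $\norm{z_1}_{X_T},\norm{z_2}_{X_T}\le K$. By Lemma \ref{nonlinear} and \eqref{scaling}, for $t\ge T$,
\[
\norm{F[z_1]-F[z_2]}_{L^1([t,2t];L^2)}\le C\big(\ep^\alpha+K^\alpha t^{1/2-\alpha\theta}\big)t^{-\theta}\norm{z_1-z_2}_{X_T}.
\]
Here $\alpha\theta>1/2$ by hypothesis. Summing over the intervals $[2^jt,2^{j+1}t]$, $j\ge0$, and using \eqref{Str}, we obtain
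\begin{equation}\label{contraction}
\norm{\Psi[z_1]-\Psi[z_2]}_{X_T}\le C_0\big(\ep^\alpha+K^\alpha T^{1/2-\alpha\theta}\big)\norm{z_1-z_2}_{X_T},
\end{equation}
with $C_0=C_0(d,\alpha,\lambda,\theta)$. The same summation with $z_2=0$ shows that $F[z]\in L^1([T,\infty);L^2)$ for all $z\in X_T$.

Fix $\ep\in(0,1]$ with $C_0\ep^\alpha\le1/4$. Proposition \ref{errors} and \eqref{Str} give $\norm{\Psi[0]}_{X_T}\lesssim T^{\theta-\kappa}$. Hence, for large $T$, the map $\Psi$ is a contraction of the closed unit ball of $X_T$ into itself. Its fixed point $z$ satisfies
\begin{equation}\label{zeq}
i\partial_t\big(e^{-it\Delta}(z-r)\big)=e^{-it\Delta}F[z].
\end{equation}
Adding \eqref{approx}, we see that $u=\uap+z$ is a solution on $[T,\infty)$. It extends to $\R$ by Proposition \ref{Cauchy}. The estimate \eqref{decay} holds for $t\ge T$ because $z\in X_T$, and for $1\le t\le T$ because $u$ and $\uap$ are bounded in $L^2$.

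\smallskip
\emph{Uniqueness.} Let $u$ be any solution satisfying \eqref{decay}, and put $z=u-\uap$. Subtracting \eqref{approx} from the equation for $u$ gives \eqref{zeq}, with $F[z]\in L^1_{\loc}([1,\infty);L^2)$. For $t\ge1$ and $t'\in[t,2t]$, let $y(t')=\norm z_{L^p([t,t'];Y)}$. We integrate \eqref{zeq} from $t$ and apply \eqref{Str} and Proposition \ref{errors}. This shows that $y$ is finite, hence continuous. Estimating $F[z]$ by Lemma \ref{nonlinear}, \eqref{scaling} and \eqref{decay}, we also get
\[
y(t')\le C_1t^{-\theta}+C_1t^{1/2}y(t')^{\alpha+1},
\]
with $C_1$ independent of $t$ and $t'$. For large $t$ we have $C_1t^{1/2}(2C_1t^{-\theta})^\alpha<1/2$, so $y$ cannot take the value $2C_1t^{-\theta}$. Since $y(t)=0$, it follows that $y(2t)\le2C_1t^{-\theta}$. A dyadic summation now shows that $z\in X_T$ for large $T$. Integrating \eqref{zeq} over $[t,\infty)$, we find $z=\Psi[z]$.

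Thus two solutions satisfying \eqref{decay} give two fixed points $z_1,z_2\in X_T$. Their norms do not increase with $T$, so \eqref{contraction} forces $z_1=z_2$ on $[T,\infty)$ once $T$ is large enough. By Proposition \ref{Cauchy}, the two solutions agree on $\R$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec4}

Put $\gamma=0$ if $d=1$ and $\gamma=\alpha$ if $d=2,3$. In the latter case $\alpha=2(1-\beta)/d<1$. The hypotheses give $1/\alpha<\delta\le1+\gamma$. Since $s<\delta$, we may lower $\delta$ slightly and assume that $\delta<1+\gamma$. Let
\[
\rho(x)=|x|^{\beta/\alpha},\qquad f=\varphi/\rho,\qquad L=\jb{\log t}^2.
\]
As $0<\delta-d/2<1$, the function $\varphi$ is H\"older continuous of order $\delta-d/2$. The bound $|f|\le1$ forces $\varphi(0)=0$, and so
\begin{equation}\label{origin}
|\varphi(x)|\lesssim|x|^{\delta-d/2},\qquad x\in\R^d.
\end{equation}

Let $g$ denote either $w(t)$ or $N(w(t))$. With $\mu=(\lambda/2)\log t$, we have
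\[
g=\rho\,G(f),\qquad G(\zeta)=\zeta\,k(|\zeta|^\alpha),
\]
where $k(y)=e^{-i\mu y}$ or $k(y)=\lambda ye^{-i\mu y}$, respectively. In both cases $\norm k_{C^2([0,1])}\lesssim L$. In particular, $|g|\lesssim L|\varphi|$.

The map $G$ is $C^1$ on $\C=\R^2$. Its real differential $G'$ is given by
\[
\partial_\zeta G=k(|\zeta|^\alpha)+\frac\alpha2|\zeta|^\alpha k'(|\zeta|^\alpha),\qquad
\partial_{\bar\zeta}G=\frac\alpha2|\zeta|^{\alpha-2}\zeta^2k'(|\zeta|^\alpha).
\]
For $\alpha<1$ the functions $|\zeta|^\alpha$ and $|\zeta|^{\alpha-2}\zeta^2$ are H\"older continuous of order $\alpha$, because they are homogeneous of degree $\alpha$ and smooth away from $0$. Hence, on the closed unit disc,
\[
|G'(\zeta)|\lesssim L,\qquad |G'(\zeta')-G'(\zeta)|\lesssim L|\zeta'-\zeta|^\gamma.
\]
For $\gamma=0$ the second bound follows from the first. Consequently,
\begin{equation}\label{Taylor}
|G(\zeta')-G(\zeta)-G'(\zeta)(\zeta'-\zeta)|\lesssim L|\zeta'-\zeta|^{1+\gamma},\qquad |\zeta|,|\zeta'|\le1.
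\end{equation}

We write $\Delta_hg(x)=g(x+h)-g(x)$ and $\Delta_h^2g(x)=g(x+h)+g(x-h)-2g(x)$. The heart of the proof is the following pointwise inequality.

\begin{lemma}\label{pointwise}
At every point $x$ with $|x|>2|h|$,
\begin{equation}\label{pw}
|\Delta_h^2g|\lesssim L\Big(|\Delta_h^2\varphi|+\Big(\frac{|h|}{|x|}\Big)^{1+\gamma}|\varphi|+\sum_\pm\rho^{-\gamma}|\Delta_{\pm h}\varphi|^{1+\gamma}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and set $A=G'(f(x))$ and $B=G(f(x))-Af(x)$. Then $|A|\lesssim L$ and $|B|\lesssim L|f(x)|$. Since $A$ is real linear and $\rho$ is real, for $y\ne0$ we have
\begin{gather*}
g(y)=A\varphi(y)+B\rho(y)+Q(y),\\
Q(y):=\rho(y)\big[G(f(y))-G(f(x))-A(f(y)-f(x))\big].
\end{gather*}
As $Q(x)=0$, it follows that
\[
\Delta_h^2g(x)=A\Delta_h^2\varphi(x)+B\Delta_h^2\rho(x)+Q(x+h)+Q(x-h).
\]
Because $|x|>2|h|$, the number $\rho(x\pm h)$ is comparable to $\rho(x)$, and
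\[
|\Delta_{\pm h}\rho(x)|\lesssim\rho(x)\frac{|h|}{|x|},\qquad |\Delta_h^2\rho(x)|\lesssim\rho(x)\frac{|h|^2}{|x|^2}.
\]
Thus $|B\Delta_h^2\rho(x)|\lesssim L|\varphi(x)|(|h|/|x|)^2$, which is bounded by the middle term in \eqref{pw}. Finally, for $y=x\pm h$ we have
\[
\rho(y)\big(f(y)-f(x)\big)=\Delta_{\pm h}\varphi(x)-f(x)\Delta_{\pm h}\rho(x),
\]
so \eqref{Taylor} yields
\[
|Q(y)|\lesssim L\rho(x)^{-\gamma}\Big(|\Delta_{\pm h}\varphi(x)|+\frac{|h|}{|x|}|\varphi(x)|\Big)^{1+\gamma}.
\]
Since $\rho^{-\gamma}|\varphi|^\gamma\le1$, this proves \eqref{pw}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We claim that
\begin{equation}\label{Besov}
\norm{\Delta_h^2g}_{L^2}\lesssim L|h|^\delta,\qquad h\in\R^d.
\end{equation}
Near the origin, $|g|\lesssim L|\varphi|$ and \eqref{origin} give
\[
\norm{\Delta_h^2g}_{L^2(|x|\le2|h|)}\le4\norm g_{L^2(|x|\le3|h|)}\lesssim L|h|^\delta.
\]
On $\{|x|>2|h|\}$ we show that each of the three terms inside the bracket in \eqref{pw} has $L^2$-norm $O(|h|^\delta)$.
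\begin{itemize}
\item For the first term this follows from Plancherel's theorem, as $\varphi\in H^\delta$ and $\delta<2$.
\item For the second term, \eqref{origin} and $\delta<1+\gamma$ give
\[
\int_{|x|>2|h|}\Big(\frac{|h|}{|x|}\Big)^{2+2\gamma}|\varphi|^2\,dx
\lesssim|h|^{2+2\gamma}\int_{2|h|}^\infty R^{2\delta-3-2\gamma}\,dR\lesssim|h|^{2\delta}.
\]
\item For the third term, note that $\norm{\Delta_{\pm h}\varphi}_{H^\sigma}\lesssim|h|^{\delta-\sigma}$ whenever $0\le\delta-\sigma\le1$, by Plancherel's theorem. If $d=1$, then $\gamma=0$ and we take $\sigma=0$. If $d=2,3$, we take $\sigma=\alpha\delta/(\alpha+1)$. Then $\delta-\sigma=\delta/(\alpha+1)<1$, and $\sigma>1/(\alpha+1)$ because $\delta>1/\alpha$. Since $\rho^{-\gamma}=|x|^{-\beta}$, \eqref{Sob} gives
\[
\norm{\rho^{-\gamma}|\Delta_{\pm h}\varphi|^{1+\gamma}}_{L^2}=\norm{\Delta_{\pm h}\varphi}_Y^{\alpha+1}\lesssim\norm{\Delta_{\pm h}\varphi}_{H^\sigma}^{\alpha+1}\lesssim|h|^\delta.
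\]
\end{itemize}
This proves \eqref{Besov}. We also have $\norm{\Delta_h^2g}_{L^2}\le4\norm g_{L^2}\lesssim L$. For $0<s<2$, scaling and rotation invariance show that
\[
\int_{\R^d}\frac{(2-2\cos(h\cdot\xi))^2}{|h|^{d+2s}}\,dh=c_{d,s}|\xi|^{2s},\qquad 0<c_{d,s}<\infty.
\]
By Plancherel's theorem we conclude that, for $0<s<\delta$,
\[
c_{d,s}\norm g_{\dot H^s}^2=\int_{\R^d}\frac{\norm{\Delta_h^2g}_{L^2}^2}{|h|^{d+2s}}\,dh\lesssim L^2\int_{\R^d}\frac{\min\{1,|h|^{2\delta}\}}{|h|^{d+2s}}\,dh\lesssim L^2.
\]
Together with $\norm g_{L^2}\lesssim L$, this proves the lemma.
\end{proof}

\appendix
\section{Global existence for the Cauchy problem}\label{app}

The following result is due to Guzm\'an \cite{Gu}, and to Tsutsumi \cite{Ts} for $\beta=0$. With the norm $Y$ its proof takes only a few lines.

\begin{proposition}\label{Cauchy}
Assume \eqref{range}. For all $t_0\in\R$ and $u_0\in L^2$, equation \eqref{INLS} has a solution on $\R$ with $u(t_0)=u_0$, and its $L^2$-norm is constant. Two solutions on an interval that agree at one time agree on the whole interval.
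\end{proposition}

\begin{proof}
Let $I\ni t_0$ be a compact interval and set
\[
\Phi[u](t)=e^{i(t-t_0)\Delta}u_0-i\int_{t_0}^te^{i(t-\tau)\Delta}N(u(\tau))\,d\tau.
\]
By \eqref{Str} and Lemma \ref{nonlinear} with $a=0$, we have $\norm{\Phi[0]}_{S(I)}\le C\norm{u_0}_{L^2}$ and
\[
\norm{\Phi[u_1]-\Phi[u_2]}_{S(I)}\le C|I|^{1/2}\max_{j=1,2}\norm{u_j}_{S(I)}^\alpha\,\norm{u_1-u_2}_{S(I)}.
\]
Hence $\Phi$ is a contraction of the ball of radius $2C\norm{u_0}_{L^2}$ in $C(I;L^2)\cap L^p(I;Y)$, provided that $|I|^{1/2}\norm{u_0}_{L^2}^\alpha$ is small. This gives a local solution.

By \eqref{Str}, every solution has finite $S$-norm on compact intervals. The same inequality therefore shows that the closed set of times at which two solutions agree is also open. This gives uniqueness.

Finally, $e^{-it\Delta}u$ is locally absolutely continuous in $L^2$, with derivative $-ie^{-it\Delta}N(u)$. Thus, for almost every $t$,
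\[
\frac d{dt}\norm{u(t)}_{L^2}^2=2\,\mathrm{Im}\int_{\R^d}N(u)\overline u\,dx=0.
\]
The local construction can therefore be repeated with a fixed time step.
\end{proof}

\end{document}
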